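\documentclass[11pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sph}{\mathbb{S}^{n-1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mb}{\mathbf}
\newcommand{\mc}{\mathcal}
\newcommand{\Yb}{\overline{\mathbf Y}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\clip}{clip}

\begin{document}

\title{Finding a sparse vector in a subspace:\\ a short proof that alternating directions succeed}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Why does alternating minimization find a sparse vector planted in a random $n$-dimensional subspace of $\R^p$? Qu, Sun and Wright proved that it does so, after rounding by a linear program, when $p\ge Cn^4\log n$ and up to a constant fraction of the entries are nonzero. We give a short proof of their theorem, for the same algorithm. The proof writes soft thresholding as the identity minus a bounded map. One uniform concentration estimate then controls both the iteration and the rounding, and one scalar inequality controls the expected step. The remaining arguments are deterministic. The proof also shows that $60n$ iterations suffice in place of $O(n^4\log n)$, and that the planted vector can be any vector with at most $p/64$ nonzero entries.
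\end{abstract}

\section{Introduction}

Let $\mc S\subset\R^p$ be the span of a sparse vector $\mb x_0$ and $n-1$ Gaussian vectors. We are shown an orthonormal basis of $\mc S$ and must find the line through $\mb x_0$. Qu, Sun and Wright~\cite[Theorem IV.1]{QSW} proved that an alternating direction method (ADM), followed by a linear program (LP), solves this problem exactly even when $\mb x_0$ has $\Omega(p)$ nonzero entries. One step of their method is a soft thresholding followed by a projection, yet its analysis takes eight appendices. This paper gives a much shorter analysis.

\subsection{Motivation}
Sparse vectors in subspaces are sought in dictionary learning~\cite{SWW}, robust subspace recovery and blind deconvolution; see the survey~\cite{survey}. The planted model is a basic test for the nonconvex methods used there. It also has a difficulty common to many of them: the iteration starts almost orthogonal to its target, and it reuses the same data at every step. A short proof shows which properties of the method overcome this.

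\subsection{Prior Arts}
The linear programs of Spielman, Wang and Wright~\cite{SWW} recover $\mb x_0$ when its fraction of nonzeros is at most about $1/\sqrt n$, as Demanet and Hand showed~\cite{DH}. Barak, Kelner and Steurer~\cite{BKS} reached a constant fraction for $p\ge Cn^2$ by a sum-of-squares relaxation and LP rounding. The spectral method of Hopkins et al.~\cite{HSSS}, whose analysis was sharpened by Mao and Wein~\cite{MW}, works at the same scale up to logarithms. For discrete planted vectors, lattice reduction needs far fewer samples~\cite{ZSWB,DK}.

Closer to ADM is the gradient method of Eppert, Mukherjee and Ghoshdastidar~\cite{EMG}, which was designed to be easy to analyze. It also starts from normalized samples, but it uses other objectives, draws fresh data at each step, and is proved to give approximate recovery. These results all concern other algorithms and do not imply the theorem of~\cite{QSW}. The original proof of that theorem is the only one we know of.

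\subsection{Contributions}
We keep the plan of~\cite{QSW}: find a good initial row, show that the iterates drift toward the target and stay near it, and round. The comparison with a Gaussian basis and the use of a net are also theirs. What changes is the work needed at each stage; see Table~\ref{tab}. Most of the saving comes from studying the part of a vector that soft thresholding \emph{removes}. Its entries are at most $1/\sqrt p$ in size, and this one bound accounts for the last four rows of the table.

\begin{table}[ht]
\centering
\caption{The two proofs, stage by stage}\label{tab}
\begin{tabular}{l|l|l}
\hline
Stage & In \cite{QSW} (appendix) & Here\\
\hline
Initialization & Gaussian tails, row-wise perturbation (D) & averaging, deterministic\\
Expected step & closed-form integrals, Taylor expansions (E) & one scalar inequality\\
Concentration & moment bounds, two Bernstein inequalities (A, E) & Hoeffding's inequality\\
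Orthonormalization & $\ell^2\to\ell^1$ and $\ell^2\to\ell^\infty$ estimates (B, E) & one spectral norm bound\\
Staying near the target & further expectation estimates (F) & H\"older's inequality\\
Rounding and selection & Euclidean sections, chain of relaxations (A, C, H) & the same concentration event\\
\hline
\end{tabular}
\end{table}

\subsection{Paper Organization and Notations}
Sections~\ref{sec:model} and~\ref{sec:alg} describe the model and the algorithm. Section~\ref{sec:main} states the theorem and derives it from four propositions, and Section~\ref{sec:disc} discusses the origins and limits of the argument. Appendix~\ref{app:tools} states the four textbook facts that we cite. The other appendices prove the propositions.

We split $\mb q\in\R^n$ as $[q_1;\mb q_2]$ with $q_1\in\R$. The $i$-th row of $\mb Y$, as a column vector, is $\mb y^i$, and $\norm{\cdot}$ is the spectral norm. The letter $Z$ denotes a standard normal variable. The letters $C,c$ denote positive absolute constants that may change between occurrences. Throughout, $2\le n<p$.

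\section{Problem Formulation and Global Optimality}\label{sec:model}

Let $\mb G\in\R^{p\times(n-1)}$ have independent $\mc N(0,1/p)$ entries, and let $\mc S$ be spanned by $\mb x_0$ and the columns of $\mb G$. We consider two models.
\begin{itemize}
\item In the \emph{fixed model}, $\mb x_0$ is any deterministic vector with $1\le\norm{\mb x_0}_0\le p/64$.
\item In the \emph{Bernoulli model} of~\cite{QSW}, the entries of $\mb x_0$ are i.i.d.\ $(\theta p)^{-1/2}\mathrm{Ber}(\theta)$, independent of $\mb G$.
\end{itemize}
The second reduces to the first by conditioning on $\mb x_0$. The input is a matrix $\mb Y\in\R^{p\times n}$ whose columns are an arbitrary orthonormal basis of $\mc S$. The algorithm is motivated by the program
\begin{equation}\label{eq:l1l2}
\min_{\mb q}\ \norm{\mb Y\mb q}_1\quad\text{s.t.}\quad\norm{\mb q}_2=1.
\end{equation}
Its correctness is \cite[Theorem II.1]{QSW}. We do not need that result, but we obtain the following form of it at the end of Appendix~\ref{app:round}.

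\begin{theorem}[Global optimality]\label{thm:global}
In the fixed model with $p\ge Cn$, with probability at least $1-6e^{-cp}$, every solution $\mb q$ of \eqref{eq:l1l2} satisfies $\mb Y\mb q=\pm\mb x_0/\norm{\mb x_0}_2$.
\end{theorem}

\section{The Alternating Direction Algorithm}\label{sec:alg}

Set $\lambda=1/\sqrt p$, and let $S_\lambda[z]=\operatorname{sign}(z)\max\{|z|-\lambda,0\}$ act entrywise on vectors. The algorithm of~\cite{QSW} runs the first three steps below for each $i=1,\dots,p$ and then compares the results.

\smallskip\noindent\textbf{Initialization.} Put $\mb q^{(0)}=\mb y^i/\norm{\mb y^i}_2$.

\smallskip\noindent\textbf{Iteration.} Compute $\overline{\mb q}_i=\mb q^{(T)}$ from the recursion\footnote{Almost surely no run divides by zero. No row of $\mb Y$ vanishes, because $\mb G$ has no zero entry. If $\mb Q(\mb q)=\mb 0$ for a unit $\mb q$, then $\ip{\mb Y\mb q}{S_\lambda[\mb Y\mb q]}=0$, which forces the unit vector $\mb Y\mb q$ to lie in $\{\pm\lambda\}^p$. In the fixed model none of these finitely many vectors is a multiple of $\mb x_0$, so each lies in $\mc S$ with probability zero.}
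\begin{equation}\label{eq:adm}
\mb q^{(k+1)}=\frac{\mb Q(\mb q^{(k)})}{\norm{\mb Q(\mb q^{(k)})}_2},\qquad \mb Q(\mb q)=\mb Y^\top S_\lambda[\mb Y\mb q].
\end{equation}

\noindent\textbf{Rounding.} With $\mb r=\overline{\mb q}_i$, let $\widehat{\mb q}_i$ be any solution of
\begin{equation}\label{eq:lp}
\min_{\mb q}\ \norm{\mb Y\mb q}_1\quad\text{s.t.}\quad\ip{\mb r}{\mb q}=1.
\end{equation}

\noindent\textbf{Selection.} Output $\mb Y\widehat{\mb q}_{i^\star}$ for any $i^\star\in\arg\min_i\norm{\mb Y\widehat{\mb q}_i}_1$.

\section{Main Results and Analysis}\label{sec:main}

\subsection{Main Results}

\begin{theorem}\label{thm:main}
Let $p\ge Cn^4\log n$ and $T\ge60n$. The algorithm of Section~\ref{sec:alg} outputs $\gamma\mb x_0$ for some $\gamma\neq0$
\begin{enumerate}
\item[(a)] with probability at least $1-6\exp(-cp/n^3)$ in the fixed model;
\item[(b)] with probability at least $1-Cp^{-2}$ in the Bernoulli model, if $1/\sqrt n\le\theta\le\theta_0=1/100$.
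\end{enumerate}
\end{theorem}

\begin{remark}
Part (b) is \cite[Theorem IV.1]{QSW}, where $\theta_0$ is an unspecified constant and $T$ is of order $n^4\log n$. As in that statement, the selection compares the LP solutions without normalizing them. If they are normalized first, the conclusion still holds, by Theorem~\ref{thm:global}.
\end{remark}

\subsection{The Analysis}\label{sec:analysis}

We work in the fixed model. Replacing $\mb Y$ by $\mb Y\mb U$, with $\mb U$ orthogonal, multiplies all initial points, iterates and LP solutions by $\mb U^\top$ and leaves the possible outputs unchanged. So we may choose the basis. Put
\[
\mb u=\frac{\mb x_0}{\norm{\mb x_0}_2},\qquad \mb G_\perp=\mb G-\mb u\mb u^\top\mb G,\qquad
\Yb=[\,\mb u\mid\mb G\,],\qquad \mb Y=[\,\mb u\mid\mb G_\perp(\mb G_\perp^\top\mb G_\perp)^{-1/2}\,].
\]
The target is now $\pm\mb e_1$. If $\mc I$ is the support of $\mb u$, then Cauchy--Schwarz gives
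\begin{equation}\label{eq:sparse}
\norm{\mb w_{\mc I}}_1\le\tfrac18\sqrt p\,\norm{\mb w}_2\quad\text{for all }\mb w\in\R^p,\qquad\text{and so}\qquad\norm{\mb u}_1\le\tfrac18\sqrt p.
\end{equation}

Let $\clip(\mb z)=\mb z-S_\lambda[\mb z]$, which truncates each entry of $\mb z\in\R^p$ to $[-\lambda,\lambda]$. This map is $1$-Lipschitz in $\ell^2$, and
\begin{equation}\label{eq:clip}
\norm{\clip(\mb z)}_\infty\le1/\sqrt p,\qquad\norm{\clip(\mb z)}_2\le1.
\end{equation}
We compare $\mb Q$ with the deterministic map $\mb M(\mb q)=\E\big[\Yb^\top S_\lambda[\Yb\mb q]\big]$. Since $\mb Y^\top\mb Y=\E[\Yb^\top\Yb]=\mb I$,
\begin{equation}\label{eq:QM}
\mb Q(\mb q)=\mb q-\mb Y^\top\clip(\mb Y\mb q),\qquad\mb M(\mb q)=\mb q-\E\big[\Yb^\top\clip(\Yb\mb q)\big].
\end{equation}

The first proposition says that $\mb M$ rescales $\mb q$ and adds a push toward the target.

\begin{proposition}[Expected step]\label{prop:mean}
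If $\mb q\in\Sph$ and $0\le q_1\le1/2$, then
\[
\mb M(\mb q)=\beta\mb q+\kappa\mb e_1\qquad\text{for some }\beta\ge0\text{ and }\kappa\ge q_1^3/15.
\]
If $q_1=0$, then $\kappa=0$ and $\beta=\PP(|Z|>1)<0.32$.
\end{proposition}
\begin{proof} See Appendix~\ref{app:mean}.\end{proof}

The second is the only probabilistic estimate needed in the fixed model. Let $\mc E(\eps)$ be the event that $\norm{\mb Q(\mb q)-\mb M(\mb q)}_2\le\eps$ for all $\mb q\in\Sph$.

\begin{proposition}[Uniform concentration]\label{prop:conc}
If $0<\eps\le1/2$ and $p\ge C\eps^{-2}n\log(1/\eps)$, then $\mc E(\eps)$ has probability at least $1-6\exp(-c\eps^2p)$.
\end{proposition}
\begin{proof} See Appendix~\ref{app:conc}.\end{proof}

The last two are deterministic consequences of this event.

\begin{proposition}[One run gets close]\label{prop:iter}
On $\mc E(10^{-3}n^{-3/2})$, at least one of the $p$ runs has $|q_1^{(k)}|\ge3/8$ for all $k\ge60n$.
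\end{proposition}
\begin{proof} See Appendix~\ref{app:iter}.\end{proof}

\begin{proposition}[Rounding]\label{prop:round}
On $\mc E(1/100)$, the following holds for all $\mb r\in\Sph$. If $|r_1|>1/3$, then \eqref{eq:lp} has the unique solution $\mb e_1/r_1$ and its value is less than $3\norm{\mb u}_1$. Otherwise its value is at least $3\norm{\mb u}_1$.
\end{proposition}
\begin{proof} See Appendix~\ref{app:round}.\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\eps=10^{-3}n^{-3/2}$.
\begin{enumerate}
\item \textbf{The good event.} Since $p\ge Cn^4\log n$, Proposition~\ref{prop:conc} gives $\mc E(\eps)$, and hence $\mc E(1/100)$, with probability at least $1-6\exp(-cp/n^3)$.
\item \textbf{The output.} On this event, some run ends with first coordinate at least $3/8>1/3$ in size, by Proposition~\ref{prop:iter}. By Proposition~\ref{prop:round} its LP value is below $3\norm{\mb u}_1$, and so is the value of the selected run. By the same proposition, the selected run has $|r_1|>1/3$ and outputs $\mb u/r_1$. This proves (a).
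\item \textbf{The Bernoulli model.} Here $\PP(\mb x_0=\mb 0)\le e^{-\theta p}\le e^{-\sqrt p}$, and $\PP(\norm{\mb x_0}_0>p/64)\le2e^{-cp}$ by Fact~\ref{f:hoeff}. For every other $\mb x_0$, apply (a) conditionally. As $p/n^3\ge p^{1/4}$, the total failure probability is at most $Cp^{-2}$.\qedhere
\end{enumerate}
\end{proof}

\section{Connections and Discussion}\label{sec:disc}

The individual devices in the proof are known, and our contribution is to see that together they suffice. The recursion \eqref{eq:adm} is a generalized power method in the sense of Journ\'ee et al.~\cite{JNRS}. The identity $\mb z=S_\lambda[\mb z]+\clip(\mb z)$ is Moreau's decomposition, and $\clip$ is the gradient of the Huber loss. Bounding that gradient by Hoeffding's inequality is common in robust estimation; see, e.g.,~\cite{dOrsi}. Gaussian integration by parts is a familiar way to understand such iterations in independent component analysis~\cite{HO}. The last step of Appendix~\ref{app:mean} is a Chebyshev-type rearrangement. Appendix~\ref{app:round} splits the $\ell^1$ norm along the support, as in~\cite{SWW,DH,QSW} and \cite[Section 5]{BKS}. The $\ell^1$--$\ell^2$ comparison used there is classical~\cite{FLM}; here it follows from $\mc E(\eps)$ in one line.

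We have not improved the sample size. The exponent $4$ comes from asking the uniform error, about $\sqrt{n\log n/p}$, to be smaller than the initial push, about $n^{-3/2}$. The experiments in~\cite{QSW} suggest that the algorithm succeeds with far fewer samples. Proving this would seem to require control of the error along the actual trajectories.

\appendices

\section{Technical Tools}\label{app:tools}

\begin{fact}[Gaussian integration by parts \cite{Stein}]\label{f:stein}
If $\mb g\sim\mc N(\mb 0,\mb I/p)$ and $F$ is a real Lipschitz function, then $\E[\mb gF(\mb g)]=p^{-1}\E[\nabla F(\mb g)]$.
\end{fact}

\begin{fact}[{Hoeffding's inequality \cite[Theorem 2.6.2 and Lemma 2.6.8]{V18}}]\label{f:hoeff}
If $X_1,\dots,X_p$ are independent and $\E\exp(X_i^2/K_i^2)\le2$, then $\PP\big(|\sum_i(X_i-\E X_i)|\ge s\big)\le2\exp\big(-cs^2/\sum_iK_i^2\big)$ for all $s\ge0$.
\end{fact}

\begin{fact}[{Gaussian matrices \cite[Corollary 5.35]{V12}}]\label{f:sv}
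Let $N\ge d$ and $s\ge0$. With probability at least $1-2e^{-s^2/2}$, all singular values of an $N\times d$ matrix with independent $\mc N(0,1)$ entries are within $\sqrt d+s$ of $\sqrt N$.
\end{fact}

\begin{fact}[{Nets \cite[Lemmas 5.2 and 5.3]{V12}}]\label{f:net}
For $0<\eta\le1/2$, the sphere $\Sph$ has an $\eta$-net $\mc V$ with $|\mc V|\le(3/\eta)^n$, and $\norm{\mb z}_2\le2\max_{\mb v\in\mc V}|\ip{\mb v}{\mb z}|$ for all $\mb z\in\R^n$.
\end{fact}

\section{The Expected Step}\label{app:mean}

\begin{proof}[Proof of Proposition~\ref{prop:mean}]
Put $t=q_1$, $\sigma=\norm{\mb q_2}_2$ and $\delta_i=\sqrt p\,u_it$. Then $3/4\le\sigma^2\le1$, and $\sqrt p\,(\Yb\mb q)_i$ is distributed as $\delta_i+\sigma Z$. The function $x\mapsto\E S_1[x+\sigma Z]$ vanishes at $0$ and has derivative
\[
P(x)=\PP(|x+\sigma Z|>1).
\]
Use this for the first coordinate of $\mb M(\mb q)$, and apply Fact~\ref{f:stein} to each row of $\mb G$ for the others:
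\[
M_1(\mb q)=\sum_i\frac{u_i}{\sqrt p}\,\E S_1[\delta_i+\sigma Z]=t\sum_iu_i^2\int_0^1P(s\delta_i)\,ds,\qquad
\mb M_2(\mb q)=\beta\mb q_2,\quad\beta=\frac1p\sum_iP(\delta_i).
\]
So $\mb M(\mb q)=\beta\mb q+\kappa\mb e_1$ with $\kappa=M_1(\mb q)-\beta t$, and the claim for $t=0$ follows. Let $h=P-P(0)$. The weights $u_i^2$ and $1/p$ both sum to one, so $P(0)$ cancels:
\begin{equation}\label{eq:kappa}
\kappa=t\sum_{i\in\mc I}\Big(u_i^2\int_0^1h(s\delta_i)\,ds-\frac{h(\delta_i)}p\Big).
\end{equation}

We need only the order of magnitude of $h$:
\begin{equation}\label{eq:h}
m(x)/10\le h(x)\le m(x),\qquad\text{where }m(x)=\min\{x^2,1\}.
\end{equation}
To see this, note that $h$ is even, $h(0)=0$ and $h\le1$. If $\phi$ is the density of $\sigma Z$, then for $x\ge0$
\[
h'(x)=\phi(1-x)-\phi(1+x)=\frac{\sqrt{2/\pi}}{\sigma}\,e^{-(1+x^2)/(2\sigma^2)}\sinh(x/\sigma^2)\ge0.
\]
The first expression is at most $2x$, since $|\phi'|\le1$. For $x\le1$ the second is at least $\sqrt{2/\pi}\,e^{-4/3}x\ge x/5$. Integrating gives \eqref{eq:h}.

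Since $m(sx)\ge s^2m(x)$ for $0\le s\le1$, \eqref{eq:kappa} and \eqref{eq:h} give
\[
\kappa\ge t\sum_{i\in\mc I}\Big(\frac{u_i^2}{30}-\frac1p\Big)m(\delta_i).
\]
Let $\mu=\min\{30t^2,1\}\ge4t^2$. Where the bracket is positive we have $pu_i^2>30$ and so $m(\delta_i)\ge\mu$. Elsewhere $m(\delta_i)\le\mu$. Therefore
\[
\kappa\ge t\mu\sum_{i\in\mc I}\Big(\frac{u_i^2}{30}-\frac1p\Big)\ge4t^3\Big(\frac1{30}-\frac1{64}\Big)\ge\frac{t^3}{15}.\qedhere
\]
\end{proof}

\section{Uniform Concentration}\label{app:conc}

\begin{proof}[Proof of Proposition~\ref{prop:conc}]
Let $\eta=\eps/10$, and let $\mc V$ be the net of Fact~\ref{f:net}. Taking $C$ large, we have $p\ge16n/\eta^2$.

\smallskip\noindent\textbf{Changing the basis.}
Apply Fact~\ref{f:sv} with $s=\eta\sqrt p/2$ to $\sqrt p\,\mb G$ and to the single column $\sqrt p\,\mb G^\top\mb u$. Except with probability $4e^{-\eta^2p/8}$, the singular values of $\mb G$ are within $\eta$ of $1$, and $\norm{\mb G-\mb G_\perp}=\norm{\mb G^\top\mb u}_2\le\eta$. The singular values of $\mb G_\perp$ are then within $2\eta$ of $1$. Passing to $\mb G_\perp(\mb G_\perp^\top\mb G_\perp)^{-1/2}$ replaces them by $1$ and keeps the singular vectors, so $\norm{\mb Y-\Yb}\le3\eta$. By \eqref{eq:clip}, every unit $\mb q$ satisfies
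\begin{equation}\label{eq:basis}
\norm{\mb Y^\top\clip(\mb Y\mb q)-\Yb^\top\clip(\Yb\mb q)}_2
\le\norm{\clip(\mb Y\mb q)-\clip(\Yb\mb q)}_2+\norm{\mb Y-\Yb}\,\norm{\clip(\Yb\mb q)}_2\le6\eta.
\end{equation}

\noindent\textbf{On the net.}
Fix $\mb q,\mb v\in\mc V$. Then $\ip{\mb v}{\Yb^\top\clip(\Yb\mb q)}$ is the sum of the independent variables $X_i=(\Yb\mb v)_i\clip(\Yb\mb q)_i$. Write $(\Yb\mb v)_i=u_iv_1+\xi_i/\sqrt p$, where $\xi_i$ is a centered Gaussian of variance at most $1$. By \eqref{eq:clip} and Cauchy--Schwarz,
\[
X_i^2\le p^{-1}(u_i^2+1/p)(1+\xi_i^2).
\]
As $\E e^{(1+Z^2)/4}=e^{1/4}\sqrt2<2$, Fact~\ref{f:hoeff} applies with $K_i^2=4(u_i^2+1/p)/p$, and $\sum_iK_i^2=8/p$. Take $s=\eta$ and a union bound over $\mb q$ and $\mb v$. By Fact~\ref{f:net}, except with probability $2(3/\eta)^{2n}e^{-c\eta^2p}$,
\begin{equation}\label{eq:onnet}
\norm{\Yb^\top\clip(\Yb\mb q)-\E[\Yb^\top\clip(\Yb\mb q)]}_2\le2\eta\qquad\text{for all }\mb q\in\mc V.
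\end{equation}

\noindent\textbf{Off the net.}
By \eqref{eq:QM}, \eqref{eq:basis} and \eqref{eq:onnet}, $\norm{\mb Q-\mb M}_2\le8\eta$ on $\mc V$. The map $\mb q\mapsto\mb Y^\top\clip(\mb Y\mb q)$ is $1$-Lipschitz. So is $\mb q\mapsto\E[\Yb^\top\clip(\Yb\mb q)]$, because for unit $\mb v$
\[
\E\ip{\Yb\mb v}{\clip(\Yb\mb q)-\clip(\Yb\mb q')}\le\big(\E\norm{\Yb\mb v}_2^2\ \E\norm{\Yb(\mb q-\mb q')}_2^2\big)^{1/2}=\norm{\mb q-\mb q'}_2.
\]
Hence $\mb Q-\mb M$ is $2$-Lipschitz, and its norm is at most $10\eta=\eps$ on the whole sphere. When $p\ge C\eps^{-2}n\log(1/\eps)$, the two failure probabilities sum to at most $6e^{-c\eps^2p}$.
\end{proof}

\section{Initialization and Progress of the Iterates}\label{app:iter}

\begin{proof}[Proof of Proposition~\ref{prop:iter}]
The first entry of $\mb y^i$ is $u_i$. Since $\sum_iu_i^2=1$ and $\sum_i\norm{\mb y^i}_2^2=n$, some row has $u_i^2\ge\norm{\mb y^i}_2^2/n$. Consider the run started from this row. As $\mb Q$ is odd, we may assume $q_1^{(0)}\ge1/\sqrt n$.

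For a unit vector $\mb q$, write $t=q_1$ and $t_+=Q_1(\mb q)/\norm{\mb Q(\mb q)}_2$. Note that $\norm{\mb Q(\mb q)}_2\le\norm{S_\lambda[\mb Y\mb q]}_2\le1$.

If $t>1/2$, then \eqref{eq:sparse}--\eqref{eq:QM} give $Q_1(\mb q)=t-\ip{\mb u}{\clip(\mb Y\mb q)}\ge t-1/8$. So $t_+\ge3/8$.

If $1/(2\sqrt n)\le t\le1/2$, then $\eps=10^{-3}n^{-3/2}\le t^3/120$. Proposition~\ref{prop:mean} and the triangle inequality give
\[
Q_1(\mb q)-t\norm{\mb Q(\mb q)}_2\ge(\beta t+\kappa-\eps)-t(\beta+\kappa+\eps)\ge\frac\kappa2-2\eps\ge\frac{t^3}{60}.
\]
So $t_+\ge t+t^3/60$. Since $(1+x)^{-2}\le1-x$ on $[0,1/2]$, this implies $t_+^{-2}\le t^{-2}-1/60$.

Along the run, the positive number $t^{-2}$ starts at most $n$ and drops by at least $1/60$ per step while $t\le1/2$. Thus $t>1/2$ at some step $k\le60n$. Since $3/8\ge1/(2\sqrt n)$, the two cases also show that $t\ge3/8$ implies $t_+\ge3/8$. Hence $t\ge3/8$ from that step on.
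\end{proof}

\section{Rounding and Global Optimality}\label{app:round}

\begin{proof}[Proof of Proposition~\ref{prop:round}]
First let $\mb q$ be a unit vector with $q_1=0$. By \eqref{eq:clip}, \eqref{eq:QM} and Proposition~\ref{prop:mean},
\[
\norm{\mb Y\mb q}_1/\sqrt p\ge\ip{\mb Y\mb q}{\clip(\mb Y\mb q)}=1-\ip{\mb q}{\mb Q(\mb q)}\ge1-0.32-0.01>2/3.
\]
Now take any $\mb q\in\R^n$ and write $\mb Y\mb q=q_1\mb u+\mb w$. Then $\norm{\mb w}_2=\norm{\mb q_2}_2$, and we have just shown that $\norm{\mb w}_1\ge\frac23\sqrt p\,\norm{\mb q_2}_2$. Using \eqref{eq:sparse} and $\frac23-\frac28\ge\frac38$, we get
\begin{equation}\label{eq:sharp}
\norm{\mb Y\mb q}_1\ge|q_1|\,\norm{\mb u}_1+\norm{\mb w}_1-2\norm{\mb w_{\mc I}}_1\ge\norm{\mb u}_1\big(|q_1|+3\norm{\mb q_2}_2\big).
\end{equation}
Let $a=\max\{|r_1|,1/3\}$. Every feasible point of \eqref{eq:lp} satisfies
\[
1\le|r_1||q_1|+\norm{\mb q_2}_2\le a\big(|q_1|+3\norm{\mb q_2}_2\big)\le a\,\norm{\mb Y\mb q}_1/\norm{\mb u}_1.
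\]
So the LP value is at least $\norm{\mb u}_1/a$, which settles the case $|r_1|\le1/3$. If $|r_1|>1/3$, then $\mb e_1/r_1$ attains this bound, which is below $3\norm{\mb u}_1$. Every other feasible point has $\mb q_2\ne\mb 0$, and for it the middle inequality is strict.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
By Proposition~\ref{prop:conc}, $\mc E(1/100)$ has probability at least $1-6e^{-cp}$ when $p\ge Cn$. On this event, \eqref{eq:sharp} gives $\norm{\mb Y\mb q}_1>\norm{\mb u}_1=\norm{\mb Y\mb e_1}_1$ for every unit $\mb q\neq\pm\mb e_1$.
\end{proof}

\end{document}
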